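\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\gb}{\boldsymbol g}
\newcommand{\xb}{\boldsymbol x}
\newcommand{\kb}{\boldsymbol k}
\newcommand{\ub}{\boldsymbol u}
\newcommand{\rb}{\boldsymbol r}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\sM}{\mathsf M}
\newcommand{\sT}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A two-sided worldline quantum inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

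\begin{abstract}
A worldline quantum inequality limits how negative a weighted time average of
the energy density can be. For the minimally coupled scalar field on an
$N$-dimensional globally hyperbolic spacetime, we determine the best possible
limit for every compactly supported weight, up to a factor depending only on
$N$ and an additive term proportional to the total weight. The answer is an
explicit integral over the upper half-plane. The worldline may be any smooth
timelike curve onto which light does not refocus, a condition met by all
short segments. It follows that a weight obeys a quantum inequality if and
only if it is the squared modulus of a complex function in the Sobolev space
$H^{N/2}$. We also prove a converse to the quantum inequality: any smooth
function which satisfies it with smaller constants is exactly the energy
density of a Hadamard state along the segment considered. The proof combines
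microlocal analysis, a wavelet family of squeezed states, and a theorem on
square roots of nonnegative functions.
\end{abstract}

\section{Introduction}

Quantum fields can have negative energy density, but not in arbitrary amounts
for arbitrary times. The bounds expressing this, called quantum inequalities,
originate with Ford~\cite{Ford78} and Ford and Roman~\cite{FR}. They were
extended to general weights in Minkowski space by Flanagan~\cite{Flan} and by
Fewster and Eveson~\cite{FE}. Fewster~\cite{F} then treated the minimally
coupled scalar field along any smooth timelike curve $\gamma$ in a globally
hyperbolic spacetime. Let $\rho_\omega(\tau)$ be the energy density along
$\gamma$ in a Hadamard state $\omega$, normal ordered with respect to a
reference state, and put
\begin{equation}
\cQ(f)=-\inf_\omega\int\rho_\omega(\tau)f(\tau)\,d\tau .
\label{eq:Q}
\end{equation}
His theorem gives a finite upper bound on $\cQ(g^2)$ for every real
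$g\in C_0^\infty$.

Two questions raised in~\cite{F} concern the strength of this bound. How far
can it be sharpened? And if a function $\rho$ satisfies all the resulting
inequalities, when is it the energy density of a state? The second question
also motivates the eigenvalue test of Fewster and Teo~\cite{FT}, which
excludes candidate energy densities but does not produce states.

For conformal fields in two dimensions the optimal bound is
known~\cite{Flan,FH}. In higher dimensions, later work has removed the
reference state~\cite{FS} and evaluated the bound along stationary
worldlines~\cite{FTh}. Most recently, Fewster and Lomax Ford~\cite{FLF} have
tightened it on those worldlines by optimising over rotating frames, leaving
its sharpness open. A numerical study of one Lorentzian
weight~\cite{FFR} suggests that the four-dimensional bound is too large by
about an order of magnitude for that weight. We know of no earlier result in
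dimension $N\ge3$ which bounds $\cQ(f)$ from \emph{below} by a matching
quantity for general $f$, or which says exactly when $\cQ(f)$ is finite.

This paper provides such a result. For a compactly supported weight $f\ge0$
define
\begin{equation}
\cB(f)=\int_0^\infty dy\,y^{N-2}\int_{-\infty}^\infty dx\,
\frac{\left|\int(\tau-x-iy)^{-2N}f(\tau)\,d\tau\right|^2}
{\int|\tau-x-iy|^{-2N}f(\tau)\,d\tau}\,.
\label{eq:B}
\end{equation}
We will show that, for all $f$ supported in a fixed compact interval $I$,
\begin{equation}
C_N^{-1}\,\cB(f)-C\int f\;\le\;\cQ(f)\;\le\;C_N\,\cB(f)+C\int f ,
\label{eq:intro}
\end{equation}
where $C_N$ depends only on the dimension and $C$ is independent of $f$. The
right-hand inequality is a quantum inequality. It holds on every timelike
curve and requires no square root or smoothness of $f$. The left-hand
inequality shows that it is optimal, weight by weight, up to the constants.
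For this we assume that the light rays which leave a point of $\gamma$ and
meet $\gamma$ again have measure zero. That is automatic for short segments,
and it cannot simply be dropped.

We also show that $\cB(f)$ is comparable to the least value of
$\int|\xi|^N|\widehat g(\xi)|^2d\xi$ over \emph{complex} $g$ with $|g|^2=f$.
Thus Fewster's argument loses only a bounded factor once the phase of $g$ is
optimised, although with real $g$ the loss is unbounded. Finally, we answer
the second question up to constants. For the massless field in Minkowski
space of dimension $N\ge3$ there is a number $\kappa_N>0$ such that, if a
smooth $\rho$ passes the eigenvalue test on $I$, then $\kappa_N\rho$ is
exactly the energy density of a Hadamard state on $I$.

In outline, the argument is a cycle of three estimates. First, the functions
$b_z(\tau)=y^{N/2}(\tau-z)^{-N}$, with $z=x+iy$ and $y>0$, form a continuous
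wavelet frame~\cite{GM} for positive frequency signals. Squeezing the
corresponding mode with parameter $\lambda$ (cf.~\cite{KF}) changes the
averaged energy density by a multiple of
\[
\Re\lambda\int b_z^2f+|\lambda|^2\int|b_z|^2f .
\]
All these modes can be squeezed at once, and minimising over $\lambda(z)$
gives $\cQ\gtrsim\cB$. Second, $\cB(f)$ measures how far a certain extension
of $f$ to the half-plane is from being holomorphic. Factorising this extension
produces a square root $g$ whose Sobolev norm is controlled by $\cB(f)$.
Third, the inequality of~\cite{F} bounds $\cQ(|g|^2)$ by that norm.

Only the third step is taken from earlier work on quantum inequalities. The
second uses Dyn'kin's idea of pseudoanalytic extension~\cite{Dyn}. Its
conclusion is a Sobolev relative of the sum of squares theorems of Fefferman
and Phong~\cite{FP} and Bony~\cite{Bony}, which give sufficient conditions in
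H\"older classes; the condition here is also necessary.

Sect.~\ref{s:prelim} fixes the setting. Sect.~\ref{s:line} constructs
solutions with prescribed behaviour along $\gamma$, and Sect.~\ref{s:root}
constructs the square root. The main theorems are proved in
Sect.~\ref{s:main} and illustrated in Sect.~\ref{s:mink}.

\section{Preliminaries}\label{s:prelim}

\subsection{Hadamard states and the energy density}

Let $(M,\gb)$ be a smooth globally hyperbolic spacetime of dimension $N\ge2$,
carrying the real Klein--Gordon field of mass $m\ge0$. We use the conventions
of~\cite{F}. In particular
$\widehat h(\xi)=\int e^{i\xi\tau}h(\tau)\,d\tau$, so that $e^{-i\xi\tau}$ has
frequency $\xi$. A state is Hadamard if its two-point function obeys the
microlocal spectral condition~\cite{Rad}: its wave front set consists of the
points $(x,k;x',-k')$ for which $k$ is future directed and cotangent to a null
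geodesic along which $(x,k)$ is parallel transported to $(x',k')$.

Fix a Hadamard reference state $\omega_0$ with two-point function $W$. We also
regard $W$ as an operator, so that $\ip{F}{WF}\ge0$ for
$F\in C_0^\infty(M)$, with the pairing antilinear in its first slot. Every
Hadamard two-point function has the form $W+R$, where $R$ is a smooth, real,
symmetric bisolution~\cite{Rad,F}. Conversely, if $R$ has these properties and
$W+R$ is of positive type, then $W+R$ belongs to a quasifree Hadamard
state~\cite{KW}. We call such an $R$ \emph{admissible}. The admissible $R$ form
a convex set.

Let $J$ be an open interval and $\gamma:J\to M$ a smooth future directed
timelike curve parametrised by proper time. Choose an orthonormal frame
$v_0=\dot\gamma,v_1,\dots,v_{N-1}$ along $\gamma$. For $u\in C^\infty(M)$ set
\begin{equation}
ju=(u,v_1u,\dots,v_{N-1}u)\circ\gamma,\qquad
\ub=(mu,v_0u,v_1u,\dots,v_{N-1}u)\circ\gamma .
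\end{equation}
The components of $ju$ are labelled $0,\dots,N-1$, and $e_1\in\CC^N$ is the
basis vector for the component $v_1u$. The energy density $\rho_\omega$ is
obtained by applying to $R$ the differential expression which sends
$u\otimes u'$ to $\frac12\ub(\tau)\cdot\ub'(\tau)$. It is smooth and
independent of the frame.

Applying the point-split expression $\frac12\ub(\tau)\cdot\ub'(\tau')$ to $W$
gives the kernel of an operator $\sT$ on $J$. Theorem~4.1 of~\cite{F} states
that, for real $g\in C_0^\infty(J)$ and $g_\alpha=e^{i\alpha\tau}g$,
\begin{equation}
\int g^2\rho_\omega\,d\tau\ge
-\int_0^\infty\frac{d\alpha}{\pi}\,\ip{g_\alpha}{\sT g_\alpha}.
\label{eq:Few}
\end{equation}
Indeed, by symmetry of $R$ the left-hand side equals
$\pi^{-1}\int_0^\infty\ip{g_\alpha}{(\sT_\omega-\sT)g_\alpha}\,d\alpha$, where
the operator $\sT_\omega$ formed from $W+R$ is positive. Once $\omega_0$ is
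given, this argument applies also when $N=2$ and $m=0$.

\subsection{Weights}

A \emph{weight} is a finite positive measure $f\ne0$ of compact support on
$\RR$, with total mass $\|f\|$. We identify a function with the measure of
which it is the density, and read~\eqref{eq:Q} and~\eqref{eq:B} accordingly.
Write $\|\cdot\|_s$ for the norm of $H^s(\RR)$, and put
\begin{equation}
[g]^2=\int\frac{d\xi}{2\pi}\,|\xi|^N|\widehat g(\xi)|^2,\qquad
\cS(f)=\inf\left\{[g]^2: g\in H^{N/2}(\RR;\CC),\ |g|^2=f\right\},
\end{equation}
with $\inf\emptyset=\infty$. We will need the numbers
\begin{equation}
\sigma_N=\frac{|S^{N-2}|}{2(2\pi)^{N-2}},\qquad k_N=\frac{\sigma_N}{2\pi N}.
\end{equation}
Here $k_N$ is the Fewster--Eveson constant; for example $k_4=1/(16\pi^2)$.

Throughout, $I\subset J$ is a compact interval of positive length. The symbols
$C_N$ and $\lesssim$ indicate constants depending only on $N$. A constant $C$
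may also depend on the spacetime, $m$, $\gamma$, $I$ and $\omega_0$, but never
on the weight or on $\omega$. Both $C$ and $C_N$ may change from line to line.

\subsection{Non-focusing worldlines}

Label the null geodesics through $\gamma(\tau)$ by $n\in S^{N-2}$, the tangent
vector being $v_0+n^iv_i$.

\begin{Def}
The curve $\gamma$ is \emph{non-focusing} if, for every $\tau\in J$, the set
of $n$ whose geodesic meets $\gamma$ at a second point, in the past or in the
future, has measure zero in $S^{N-2}$. For $N=2$ this means that the set is
empty.
\end{Def}

A similar condition on geodesic loops occurs in spectral
asymptotics~\cite{SZ}. By strong causality, every point of $\gamma$ has a
causally convex neighbourhood inside a convex normal one. Hence no two
distinct points of a sufficiently short segment are joined by a null geodesic,
and such segments are non-focusing. So is every timelike curve in Minkowski
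space.

\section{The two-point function along the worldline}\label{s:line}

For $k\in C_0^\infty(J;\CC^N)$, let $j^*k$ be the distribution on $M$ defined
by $\ip{j^*k}{u}=\ip{k}{ju}$. Its wave front set is conormal to $\gamma$ and
therefore contains no null covectors. If $w$ is any compactly supported
distribution with wave front set conormal to $\gamma$, then $Ww$ is a smooth
solution~\cite[\S8.2]{Hor}. Regularising $w$ as in the proof of Theorem~2.2
of~\cite{F} extends the Cauchy--Schwarz inequality to it:
\begin{equation}
|\ip{F}{Ww}|^2\le\ip{F}{WF}\,\ip{w}{Ww},\qquad F\in C_0^\infty(M).
\label{eq:CS}
\end{equation}

Below, $A$ and $A'$ are properly supported classical pseudodifferential
operators of order zero on $M$, with principal symbols even in the covector.
We write $a(\tau,n)$ and $a'(\tau,n)$ for the values of these symbols on the
null covector labelled by $(\tau,n)$. For $\xi>0$ define the matrix
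\begin{equation}
\sM[a](\tau,\xi)=\frac{\xi^{N-3}}{2(2\pi)^{N-2}}
\int_{S^{N-2}}a(\tau,n)\,\ell\ell^*\,dn,\qquad
\ell=\binom{1}{i\xi n}.
\end{equation}
In particular,
\begin{equation}
\sM[1]=\sigma_N\operatorname{diag}\left(\xi^{N-3},\frac{\xi^{N-1}}{N-1},
\dots,\frac{\xi^{N-1}}{N-1}\right).
\label{eq:M1}
\end{equation}

\begin{Lem}\label{l:symbol}
Let $J_1\subset J$ be an open interval. Suppose that, whenever a null geodesic
joins two distinct points of $\gamma(J_1)$, its cotangent vectors at these
points lie outside the microsupport of $A$. Then $jA'^*WAj^*$ is a classical
matrix pseudodifferential operator on $J_1$, whose entries have the orders of
the entries of $\xi^{N-3}\ell\ell^*$. Its symbol decays rapidly as
$\xi\to-\infty$, and its principal symbol for $\xi>0$ is
$\sM[\overline{a'}a]$.
\end{Lem}

\begin{proof}
The hypothesis and the microlocal spectral condition imply that the kernel is
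smooth for $\tau\neq\tau'$. Near the diagonal we follow H\"ormander's
treatment of the spectral function~\cite{Hor68}. Use local coordinates
$(t,\xb)\mapsto\exp_{\gamma(t)}(x^iv_i)$, in which the metric is Minkowskian
on $\gamma$. Geometric optics~\cite[\S5.1]{Dui} represents the commutator
function $W-\overline W$, modulo a smooth function, as $W_+-\overline{W_+}$
with
\begin{equation}
W_+(t,\xb;t',\xb')=\int\frac{d^{N-1}\kb}{(2\pi)^{N-1}}\,
e^{i\varphi(t,t',\xb,\kb)-i\kb\cdot\xb'}\,q(t,t',\xb,\xb',\kb).
\label{eq:lax}
\end{equation}
Here $\varphi$ is the solution of the eikonal equation in $(t,\xb)$ with
$\partial_t\varphi<0$ and $\varphi=\kb\cdot\xb$ at $t=t'$. The amplitude $q$
is a classical symbol of order $-1$, with leading term $1/(2|\kb|)$ at
coincident points of $\gamma$. Modulo smooth functions we have
$W-W_+=\overline W-\overline{W_+}$, and the two sides have disjoint wave front
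sets. Therefore $W-W_+$ is smooth.

Composition with $A'^*$ and $A$ preserves the form~\eqref{eq:lax} and
multiplies the leading amplitude at coincident points of $\gamma$ by
$\overline{a'}a$. The transverse derivatives in $j$ and $j^*$ multiply it by
$\ell\ell^*$, evaluated at $\xi n=\kb$. On $\xb=\xb'=0$ the phase is
$-(t-t')\varpi(t,t',\kb)$, where $\varpi$ is smooth and homogeneous of degree
one in $\kb$, and $\varpi(t,t,\kb)=|\kb|$. For $t$ near $t'$ we may take
$\xi=\varpi>0$ and $n=\kb/|\kb|$ as integration variables. Integrating over $n$
leaves
\[
\int_0^\infty\frac{d\xi}{2\pi}\,e^{-i\xi(t-t')}s(t,t',\xi),
\]
where $s$ is a classical symbol whose leading term at $t=t'$ is
$\sM[\overline{a'}a]$.
\end{proof}

Now fix an open interval $J_1\supset I$ with compact closure in $J$, and
$\chi\in C_0^\infty(J_1)$ with $0\le\chi\le1$ and $\chi=1$ near $I$. Let $\Pi$
be the projection onto positive frequencies on $\RR$.

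\begin{Prop}\label{p:S}
If $\gamma$ is non-focusing, there is a continuous linear map $S$ from
$C^\infty(\RR;\CC^N)$ to the smooth solutions on $M$ with the following
properties.
\begin{enumerate}
\item[(i)] On $J_1$ we have $jSk=\Pi\chi k+\cR\chi k$, where $\cR$ has a smooth
kernel.
\item[(ii)] For smooth $b\in L^2(\RR)$ and $F\in C_0^\infty(M)$,
\[
|\ip{F}{S(be_1)}|^2\le\ip{F}{WF}
\left(C_N\|b\|_{(1-N)/2}^2+C\|b\|_{-N/2}^2\right).
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Let $Z$ be the set of $(\tau,n)\in\overline{J_1}\times S^{N-2}$ whose geodesic
meets $\gamma(\overline{J_1})$ at a second point. The parameter difference
between the two points is bounded away from zero, and the wave front set of
$W$ is closed, so $Z$ is closed. Take smooth functions with values in $[0,1]$
which vanish near $Z$ and increase to the indicator function of its
complement. Since the fibres of $Z$ have measure zero, Dini's theorem shows
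that one of these functions, $a$, has $\int(1-a)\,dn$ as small as we wish,
uniformly in $\tau$. We may thus arrange that $\sM[a]\ge\frac12\sM[1]$. Extend
$a$ to an even symbol on $M$, and quantise it to an operator $A$ satisfying
the hypothesis of Lemma~\ref{l:symbol}.

The operator $L=jWAj^*$ is then elliptic for $\xi>0$ in the
Douglis--Nirenberg sense. That is, it becomes elliptic of order $N-1$ there
when its zeroth row and column are multiplied by an elliptic operator of order
one. Hence there is a properly supported matrix pseudodifferential operator
$P$ on $J_1$, microsupported in $\xi>0$ and with principal symbol
$\sM[a]^{-1}$, such that $LP-\Pi$ has a smooth kernel. Set
$Sk=WAj^*P\chi k$. This gives (i).

For (ii), apply~\eqref{eq:CS} to $w=Aj^*P\chi be_1$. By Lemma~\ref{l:symbol},
$\ip{w}{Ww}=\ip{b}{Ob}$, where $O$ is a scalar operator of order $1-N$ with
compactly supported kernel. Its principal symbol vanishes for $\xi<0$. For
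$\xi>0$ it is
\[
\chi^2\,e_1^*\sM[a]^{-1}\sM[a^2]\,\sM[a]^{-1}e_1\le e_1^*\sM[a]^{-1}e_1
\le2(N-1)\sigma_N^{-1}\xi^{1-N},
\]
because $a^2\le a$. G\aa rding's inequality now gives (ii).
\end{proof}

One consequence is that any strictly positive energy density can be supplied
classically. We use the theorem of Lazarev and Lieb~\cite{LL}: given finitely
many integrable functions $\phi_i$ on a bounded interval, there is a smooth
real $\theta$ with $\int\phi_ie^{i\theta}=0$ for all $i$.

\begin{Lem}\label{l:fill}
Let $\gamma$ be non-focusing, $\omega$ a Hadamard state, and
$h\in C^\infty(I)$ strictly positive. Then some quasifree Hadamard state has
energy density $\rho_\omega+h$ on $I$.
\end{Lem}

\begin{proof}
Put $\widetilde Sk=Sk+\overline{S\bar k}$. Proposition~\ref{p:S}(i) gives
$j\widetilde Sk=\chi k+\widetilde\cR\chi k$ on $J_1$, where $\widetilde\cR$ has
a smooth kernel. The operator $\chi\widetilde\cR\chi$ is compact on $L^2$. So
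the equation $k+\chi\widetilde\cR\chi k=k_0$ is solvable whenever $k_0$ is
orthogonal to a certain finite-dimensional subspace, and $k$ is smooth if
$k_0$ is.

Extend $\sqrt{2h}$ to $h_1\in C_0^\infty(J_1)$, and use~\cite{LL} to choose
$\theta$ so that $k_0=h_1e^{i\theta}e_1$ meets the orthogonality conditions.
The solution $u=\widetilde Sk$ has $ju=k_0$ on $I$. In particular
$u\circ\gamma$ vanishes there, and $\frac12|\ub|^2=h$. The bisolution
$\Re(u\otimes\bar u)$ is smooth, real, symmetric and of positive type. Adding
it to the two-point function of $\omega$ gives the required state.
\end{proof}

\section{Square roots of weights}\label{s:root}

This section is independent of the field theory.

\begin{Thm}\label{t:root}
If $f$ is a weight with $\cB(f)<\infty$, then $f=|g|^2$ for some
$g\in H^{N/2}(\RR;\CC)$ with $[g]^2\le C_N\cB(f)$.
\end{Thm}

Let $\HH$ be the upper half-plane, with points $z=x+iy$, hyperbolic distance
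$d$, hyperbolic discs $D(z,r)$ and area element $dV=y^{-2}dx\,dy$. For
$w\in\HH$ let $\beta_w(z)=(z-w)/(z-\bar w)$. We need two facts.

The first is Eilenberg's theorem~\cite[Ch.~IV]{Bur}. Let $X\subset\CC$ be
compact, and choose a point $w_l$ in each bounded component of its complement.
Then every continuous zero-free function on $X$ has the form
$e^{h}\prod_l(z-w_l)^{n_l}$, with $h$ continuous and finitely many nonzero
integers $n_l$.

The second is proved in the Appendix. It splits a Blaschke product into two
factors of comparable modulus; see~\cite{NOS} for earlier splittings of this
kind.

\begin{Lem}\label{l:signs}
Let $p_1,\dots,p_q\in\HH$, with repetitions allowed, and suppose that every
hyperbolic disc of radius one contains at most $n_1$ of them. There are signs
$s_i=\pm1$ such that $\Theta=\prod_i\beta_{p_i}^{s_i}$ obeys
$\big|\log|\Theta(z)|\big|\le C(n_1,r_0)$ whenever $d(z,p_i)\ge r_0>0$ for all
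$i$.
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{t:root}]
In Steps 1--4 we replace $f$ by a function of the form $f_0+\kappa$, with
$0\le f_0\in C_0^\infty(\RR)$ and $\kappa>0$ constant. Formula~\eqref{eq:B}
still makes sense for such functions. All estimates will be independent of
$f$.

\medskip\noindent\emph{Step 1: an extension of $f$.}
Put $p=2N-1$ and
\[
\mu(z)=y^p\int\frac{f(t)\,dt}{|t-z|^{2N}},\qquad
\nu(z)=y^p\left|\int\frac{f(t)\,dt}{(t-z)^{2N}}\right|,\qquad
\epsilon(z)=\sup_{d(w,z)\le6}\frac{\nu(w)}{\mu(z)}.
\]
Then $\cB(f)=\int\nu^2\mu^{-1}y^{1-N}dV$. The functions $\log y$ and
$\log(y/|t-z|^2)$ are $1$-Lipschitz for $d$, so $\log\mu$ is $p$-Lipschitz.
Since $(y^{-p}\nu)^2$ is subharmonic, the mean value inequality gives
$\epsilon(z)^2\mu(z)\lesssim\int_{D(z,7)}\nu^2\mu^{-1}dV$. Hence
\begin{equation}
\int_\HH\epsilon^2\mu\,y^{1-N}dV\lesssim\cB(f).
\label{eq:eps}
\end{equation}

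For $w,\zeta\in\HH$ define
\begin{equation}
\Phi_w(\zeta)=\frac1{2\pi i}\int
\left(\frac{\zeta-\bar w}{t-\bar w}\right)^{p}\frac{f(t)\,dt}{t-\zeta},
\qquad\Phi(z)=\Phi_z(z).
\end{equation}
Each $\Phi_w$ is holomorphic. Estimating the kernel shows that
$|\Phi_w(\zeta)|\le C(N,r)\mu(w)$ when $d(\zeta,w)\le r$, and that
$|\Phi|+y|\nabla\Phi|\lesssim\mu$. The dependence on $w$ is antiholomorphic,
with
\[
\partial_{\bar w}\Phi_w(\zeta)=-\frac{p}{2\pi i}(\zeta-\bar w)^{p-1}
\int\frac{f(t)\,dt}{(t-\bar w)^{2N}} .
\]
Consequently
\begin{equation}
y|\bar\partial\Phi|\lesssim\nu,\qquad
|\Phi_w(\zeta)-\Phi(\zeta)|\lesssim\sup_{[w,\zeta]}\nu
\quad\text{if }d(w,\zeta)\le1,
\label{eq:diff}
\end{equation}
where $[w,\zeta]$ is the geodesic segment.

Each of $\Phi$, $\mu$ and $y^p\int(t-z)^{-2N}f\,dt$ has the form
$\int k(s)f(x+ys)\,ds$ with $k$ bounded and integrable. The three kernels have
integrals $1$, $c=\int(1+s^2)^{-N}ds\le\pi$ and $0$. Thus $\Phi$, $\mu$ and
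$\nu$ extend continuously to $\RR\cup\{\infty\}$, with boundary values $f$,
$cf$ and $0$.

The functions $\Phi_z$ cannot be too small. Integrating around a circle in
$\HH$ enclosing $z$, and evaluating the residue at $\zeta=t$ outside it, we
find
\[
\oint\frac{\Phi_z(\zeta)\,d\zeta}{(\zeta-z)^N(\zeta-\bar z)^N}
=\int\frac{f(t)\,dt}{|t-z|^{2N}} .
\]
As $f$ and $z$ vary, the functions $h(\zeta)=\Phi_z(x+y\zeta)/\mu(z)$ therefore
form a locally bounded family on $\HH$ with
$\oint h(\zeta)(1+\zeta^2)^{-N}d\zeta=1$. No limit of this family vanishes
identically. By the theorems of Montel and Hurwitz, there are $n_0$ and
$\delta_0>0$, depending only on $N$, such that for every $z$:
\begin{itemize}
\item $\Phi_z$ has at most $n_0$ zeros in $D(z,1)$, counted with multiplicity;
\item $|\Phi_z|\ge\delta_0\mu(z)$ on some hyperbolic circle about $z$ of radius
less than one.
\end{itemize}

\medskip\noindent\emph{Step 2: making the extension holomorphic near its
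zeros.}
Let $\delta=\min(\frac14,\frac12\delta_0e^{-p})$, and let $\eta>0$ be a small
constant, to be chosen depending only on $N$. Define
\[
E=\{\nu\ge\eta\mu\},\qquad U=\{|\Phi|<\delta\mu\},\qquad
U'=\{|\Phi|<\tfrac12\delta\mu\}.
\]
The boundary values found above show that these sets are relatively compact in
$\HH$. Let $d_E$ be the distance to $E$ (infinite if $E$ is empty), and let
$K=\{d_E\ge3\}$.

If $z\in K$ and $\eta$ is small, then~\eqref{eq:diff} gives
$|\Phi|\ge\frac12\delta_0\mu(z)\ge\delta\mu$ on the circle about $z$ found in
Step~1. Hence
\begin{equation}
\text{for $z\in U\cap K$, the component of $U$ containing $z$ lies in $D(z,1)$.}
\label{eq:small}
\end{equation}
In each component $V$ of $U$ which meets $K$, choose $w_V\in V\cap K$.
By~\eqref{eq:diff} and~\eqref{eq:small},
\begin{equation}
|\Phi_{w_V}-\Phi|\lesssim\min(\eta,\epsilon)\,\mu\quad\text{on }V.
\label{eq:onV}
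\end{equation}
Take a smooth $\theta:\RR\to[0,1]$ with $\theta(s)=1$ for $s\le\frac12$ and
$\theta(s)=0$ for $s\ge\frac34$. Define a smooth function $\Psi$ by
\[
\Psi=\Phi+\theta\!\left(\frac{|\Phi|}{\delta\mu}\right)(\Phi_{w_V}-\Phi)
\quad\text{on each such }V,\qquad\Psi=\Phi\quad\text{elsewhere}.
\]
Now fix $\eta$ so small that also $|\Psi-\Phi|\le\delta\mu/8$. Since
$y|\nabla(\Phi/\mu)|\lesssim1$, the estimates~\eqref{eq:diff}
and~\eqref{eq:onV} give
\begin{equation}
|\Psi|\lesssim\mu,\qquad y|\bar\partial\Psi|\lesssim\epsilon\mu,\qquad
|\Psi|\ge\tfrac38\delta\mu\quad\text{outside }U'.
\label{eq:Psi}
\end{equation}
On $U'\cap V$ the function $\Psi$ equals $\Phi_{w_V}$, and is holomorphic.

Let $z_i$ be the zeros of $\Psi$ in $K$, with multiplicity. At each of them
$|\Phi|\le\delta\mu/8$, so $D(z_i,r_0)\subset U'$ for some $r_0\in(0,1)$
depending only on $N$. Each $V$ contains at most $n_0$ of the $z_i$, and discs
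$D(z_i,r_0)$ in different components are disjoint. Comparing areas, the $z_i$
are finite in number, and at most $C_N$ of them lie in any disc of radius one.

\medskip\noindent\emph{Step 3: factorisation.}
Every component of $\{d_E<3\}$ contains a point of $E$. Choose one, $w_l$, in
each component. These points are at distance at least $6$ from one another and
at least $3$ from $K$. Map $\HH$ to the unit disc, and apply Eilenberg's
theorem to $\Psi/\prod_i\beta_{z_i}$ on the compact set
$X=K\cup\RR\cup\{\infty\}$. This gives
\[
\Psi=e^h\prod_i\beta_{z_i}\prod_l\beta_{w_l}^{n_l}\quad\text{on }X .
\]
Apply Lemma~\ref{l:signs} to the $z_i$ together with those $w_l$ for which
$n_l$ is odd. Call the resulting signs $s_i$ and $s_l'$, put $s'_l=0$ when
$n_l$ is even, and let $\Theta$ be the product in that lemma. The functions
\[
G_\pm=e^{h/2}\prod_i\beta_{z_i}^{(1\pm s_i)/2}
\prod_l\beta_{w_l}^{(n_l\pm s_l')/2}
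\]
involve only integer powers. They are continuous on $X$ and smooth in the
interior of $K$, and
\[
G_+G_-=\Psi,\qquad G_\pm^2=\Psi\Theta^{\pm1}.
\]
On $\RR$ we have $|\Theta|=1$ and $\Psi=f>0$. Hence $g=G_+|_\RR$ satisfies
$|g|^2=f$, and $G_-|_\RR=\bar g$.

We claim that
\begin{equation}
|G_\pm|\lesssim\sqrt\mu,\qquad y|\bar\partial G_\pm|\lesssim\epsilon\sqrt\mu
\qquad\text{on }\{d_E\ge5\}.
\label{eq:G}
\end{equation}
On $K\setminus U'$, Lemma~\ref{l:signs} gives $|\Theta|^{\pm1}\lesssim1$. The
first estimate follows there, and the second follows from
$\bar\partial G_\pm=G_\pm\bar\partial\Psi/(2\Psi)$ and~\eqref{eq:Psi}. If
instead $z\in U'$ and $d_E(z)\ge5$, the component of $U'$ containing $z$ lies
in $D(z,1)$, by~\eqref{eq:small}. The $G_\pm$ are holomorphic on this
component, and its boundary lies in $K\setminus U'$. The maximum principle
then completes the proof of~\eqref{eq:G}.

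\medskip\noindent\emph{Step 4: the Sobolev estimate.}
Let $\vartheta=\min(1,\max(0,d_E-5))$ and $\widetilde G_\pm=\vartheta G_\pm$.
These functions are bounded and locally Lipschitz on $\HH$, with continuous
boundary values $g$ and $\bar g$. The gradient of $\vartheta$ is supported in
$\{5\le d_E\le6\}$, where $\epsilon\gtrsim1$ by the definition of $E$. So
$y|\bar\partial\widetilde G_\pm|\lesssim\epsilon\sqrt\mu$ almost everywhere,
and~\eqref{eq:eps} gives
\[
\int_\HH|\bar\partial\widetilde G_\pm|^2\,y^{1-N}dx\,dy\lesssim\cB(f).
\]
For $\phi\in C_0^\infty(0,\infty)$ let $F(z)=\int\phi(\xi)e^{i\xi z}d\xi$. This
function is holomorphic and decays rapidly on $\HH$, and Stokes' theorem gives
$\int_\RR gF\,dt=2i\int_\HH F\,\bar\partial\widetilde G_+\,dx\,dy$. Moreover,
\[
\int_\HH|F|^2y^{N-1}dx\,dy=2\pi(N-1)!\int|\phi(\xi)|^2(2\xi)^{-N}d\xi .
\]
Use the Cauchy--Schwarz inequality, and treat negative frequencies in the same
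way with $\widetilde G_-$. We obtain
\begin{equation}
|\widehat g(\phi)|^2\lesssim\cB(f)\int|\phi(\xi)|^2|\xi|^{-N}d\xi,\qquad
\phi\in C_0^\infty(\RR\setminus\{0\}).
\label{eq:dual}
\end{equation}

\medskip\noindent\emph{Step 5: general weights.}
Let $f$ be any weight, and put $f_\kappa=f\star\chi_\kappa+\kappa$, where
$\chi_\kappa\ge0$ is a mollifier and $0<\kappa<1$. Adding a constant leaves
$\nu$ unchanged and increases $\mu$. Convolution does not increase $\cB$, by
translation invariance and the convexity of $(u,v)\mapsto|u|^2/v$. So
$\cB(f_\kappa)\le\cB(f)$, and the roots $g_\kappa$ constructed above
obey~\eqref{eq:dual} uniformly.

Also $\int_t^{t+1}|g_\kappa|^2\le\|f\|+1$ for all $t$. Split $g_\kappa$ by a
fixed smooth frequency cutoff. The low frequency part is bounded in $C^1$ by
this last estimate, and the remainder is bounded in $H^{N/2}\subset H^1$
by~\eqref{eq:dual}. The $g_\kappa$ are therefore uniformly bounded and
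equicontinuous, and a subsequence converges locally uniformly as
$\kappa\to0$. Its limit $g$ satisfies $|g|^2=f$ and~\eqref{eq:dual}. As $g$ is
continuous and compactly supported, $g\in H^{N/2}$ and $[g]^2\lesssim\cB(f)$.
\end{proof}

\section{Main result}\label{s:main}

\begin{Thm}\label{t:main}
There are constants $c_N>0$ and $C_N$ depending only on $N$, and a constant
$C$ depending on $(M,\gb)$, $m$, $\gamma$, $I$ and $\omega_0$, such that the
following hold for every weight $f$ supported in $I$. Infinite values are
allowed.
\begin{enumerate}
\item[(a)] For any smooth timelike $\gamma$,
$\ \cQ(f)\le2k_N\,\cS(f)+C\|f\|$.
\item[(b)] If $\gamma$ is non-focusing,
$\ \cQ(f)\ge c_N\,\cS(f)-C\|f\|$.
\item[(c)] $C_N^{-1}\cB(f)\le\cS(f)\le C_N\,\cB(f)$.
\end{enumerate}
\end{Thm}

Together these give~\eqref{eq:intro}. The same statements hold for the
renormalised energy density, with a different $C$, because it differs from
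$\rho_\omega$ by a fixed smooth function.

\begin{proof}
\emph{Part (a).} Consider first an interval so short that no null geodesic
joins two of its points. By Lemma~\ref{l:symbol} with $A=A'=1$
and~\eqref{eq:M1}, $\sT$ is a pseudodifferential operator there. Its principal
symbol is $\sigma_N\xi_+^{N-1}$, where $\xi_+=\max(\xi,0)$, and its full symbol
decays rapidly as $\xi\to-\infty$. The lower order terms are bounded by the
$H^{(N-2)/2}$ norm of the positive frequency part, up to a smoothing term.
Absorbing them, we get
\[
\ip{h}{\sT h}\le\int\frac{d\xi}{2\pi}
\left(\frac32\sigma_N\xi_+^{N-1}+\frac{C}{1+\xi^2}\right)|\widehat h(\xi)|^2
\]
for $h$ supported in a fixed compact subinterval. Insert this
in~\eqref{eq:Few}, using $\widehat{g_\alpha}(\xi)=\widehat g(\xi+\alpha)$ and
the evenness of $|\widehat g|$ for real $g$. The result is
\begin{equation}
\int|g|^2\rho_\omega\,d\tau\ge-\tfrac32k_N[g]^2-C\|g\|_0^2 .
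\label{eq:local}
\end{equation}
This extends to complex $g$ by adding real and imaginary parts, and to
$g\in H^{N/2}$ by mollification.

Now choose finitely many real $\chi_i\in C_0^\infty$, each supported in such a
short interval, with $\sum\chi_i^2\le1$ and equality on $I$. The commutator of
$\chi_i$ with the multiplier $|\xi|^{N/2}$ maps $H^{N/2-1}$ to $L^2$. By
interpolation, $\sum_i[\chi_ig]^2\le\frac43[g]^2+C\|g\|_0^2$. If $|g|^2=f$,
summing~\eqref{eq:local} over the functions $\chi_ig$ proves (a).

\medskip\noindent\emph{Part (b).} By Theorem~\ref{t:root} it is enough to
prove
\begin{equation}
\cQ(f)\ge C_N^{-1}\cB(f)-C\|f\| .
\label{eq:QB}
\end{equation}
For $z\in\HH$ let $b_z(\tau)=y^{N/2}(\tau-z)^{-N}$ and $u_z=S(b_ze_1)$. We have
\[
\widehat{b_z}(\xi)=\frac{2\pi i^N}{(N-1)!}\,y^{N/2}\xi_+^{N-1}e^{i\xi z}.
\]

We first show that the solutions $u_z$ obey a Bessel inequality. Let $\lambda$
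be continuous with compact support in $\{0<y<y_0\}$, and put
$b=\int\lambda(z)b_z\,dV$. Write $\widehat\lambda(\xi,y)$ for the Fourier
transform of $\lambda$ in $x$. The Cauchy--Schwarz inequality in $y$ gives, for
$\xi>0$,
\begin{align*}
|\widehat b(\xi)|^2&\lesssim\xi^{2N-2}\int_0^{y_0}y^{N-2}e^{-2\xi y}dy
\int|\widehat\lambda(\xi,y)|^2\frac{dy}{y^2}\\
&\lesssim\frac{\xi^{2N-2}}{(\xi+y_0^{-1})^{N-1}}
\int|\widehat\lambda(\xi,y)|^2\frac{dy}{y^2}.
\end{align*}
Hence $\|b\|_{(1-N)/2}^2\lesssim\int|\lambda|^2dV$ and
$\|b\|_{-N/2}^2\lesssim y_0\int|\lambda|^2dV$. Fix $y_0$ so small that
$Cy_0\le1$ for the constant $C$ of Proposition~\ref{p:S}(ii). That proposition
and duality in $L^2(dV)$ then give
\begin{equation}
\int_{y<y_0}|\ip{F}{u_z}|^2\,dV\le\Lambda\,\ip{F}{WF},
\label{eq:Bessel}
\end{equation}
where $\Lambda$ depends only on $N$.

Next we construct the states. For $\lambda$ as above, define the smooth real
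symmetric bisolution
\begin{equation}
R_\lambda=\frac2\Lambda\Re\int
\left(\lambda(z)\,u_z\otimes u_z+|\lambda(z)|^2\,u_z\otimes\bar u_z\right)dV .
\end{equation}
Put $P_z=\ip{F}{u_z}$ and $P_z'=\ip{F}{\bar u_z}$. By~\eqref{eq:Bessel},
\[
\ip{F}{(W+R_\lambda)F}\ge\frac1\Lambda\int_{y<y_0}
\left(|P_z+\bar\lambda P_z'|^2+|\lambda P_z|^2\right)dV\ge0 .
\]
So $R_\lambda$ is admissible. Its energy density is
\begin{equation}
\rho_\lambda=\frac1\Lambda\int
\left(\Re(\lambda\,\ub_z\cdot\ub_z)+|\lambda|^2|\ub_z|^2\right)dV .
\label{eq:rholam}
\end{equation}

To evaluate this, note that $\Pi b_z=b_z$. By Proposition~\ref{p:S}(i),
\[
ju_z-b_ze_1=\cR\chi b_ze_1-\Pi(1-\chi)b_ze_1\quad\text{on }I .
\]
The kernel of $\Pi$ off the diagonal is a multiple of $(\tau-\tau')^{-1}$, so
the right-hand side is bounded in $C^1(I)$ by $C\|b_z\|_{-N}\le Cy^{N/2}$. Thus
$\ub_z=b_z\boldsymbol e+\rb_z$ on $I$, where $\boldsymbol e$ is a real unit
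vector and $|\rb_z|\le Cy^{N/2}$. Put
\[
X(z)=\int b_z^2\,df,\qquad Y(z)=\int|b_z|^2\,df,\qquad
r(z)=\int|\rb_z|^2df\le Cy^N\|f\| .
\]
Then $|X|\le Y$ and $\cB(f)=\int|X|^2Y^{-1}dV$.

Let $\Omega=\{z:\operatorname{dist}(x,I)<1,\ 0<y<y_0\}$. Take a continuous
$\psi:\Omega\to[0,1]$ of compact support, and choose
$\lambda=-\psi\overline X/(4Y)$, so that $|\lambda|\le\frac14$. The integrand
of~\eqref{eq:rholam}, averaged against $f$, is at most
\begin{align*}
\Re(\lambda X)+2|\lambda|\sqrt{Yr}+|\lambda|r+2|\lambda|^2(Y+r)
&\le\Re(\lambda X)+3|\lambda|^2Y+2r\\
&\le-\frac{\psi|X|^2}{16\,Y}+2r .
\end{align*}
Since $N\ge2$, we have $\int_\Omega r\,dV\le C\|f\|$. Letting $\psi$ increase
to $1$ gives
\[
\cQ(f)\ge\frac1{16\Lambda}\int_\Omega\frac{|X|^2}{Y}\,dV-C\|f\| .
\]
Outside $\Omega$, the distance $|\tau-z|$ is bounded below for $\tau\in I$.
Hence
\[
\int_{\HH\setminus\Omega}\frac{|X|^2}{Y}\,dV\le
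\int df(\tau)\int_{\HH\setminus\Omega}\frac{y^{N-2}\,dx\,dy}{|\tau-z|^{2N}}
\le C\|f\| ,
\]
which proves~\eqref{eq:QB}.

\medskip\noindent\emph{Part (c).} The second inequality is
Theorem~\ref{t:root}. For the first, apply (a) and~\eqref{eq:QB} to an inertial
curve in Minkowski space, with $m=1$ and $I=[-1,1]$. This gives
$\cB(f)\lesssim\cS(f)+\|f\|$ for weights supported in $[-1,1]$. Given any
weight $f$, apply this to its image under $\tau\mapsto s\tau$ for small $s>0$.
Both $\cB$ and $\cS$ are multiplied by $s^{-N}$, while $\|f\|$ is unchanged.
Letting $s\to0$ gives $\cB(f)\lesssim\cS(f)$.
\end{proof}

We can now list all the averages for which a quantum inequality exists.

\begin{Cor}\label{c:iff}
Let $\gamma$ be non-focusing, and let $f$ be a real distribution of compact
support in $J$. Then $f(\rho_\omega)$ is bounded below on the Hadamard states
if and only if $f=|g|^2$ for some $g\in H^{N/2}(\RR;\CC)$.
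\end{Cor}

\begin{proof}
Choose $I$ to contain the support of $f$ in its interior. If $f(\rho_\omega)$
is bounded below, Lemma~\ref{l:fill} applied to large multiples of $h$ shows
that $f(h)\ge0$ for every smooth $h>0$. So $f$ is zero or a weight, and
Theorem~\ref{t:main}(b) applies. The converse is Theorem~\ref{t:main}(a).
\end{proof}

The lower bound on $\cQ$ also yields a converse to the quantum inequality.

\begin{Thm}\label{t:conv}
Let $\gamma$ be non-focusing, and let $c_N$ and $C$ be constants for which
Theorem~\ref{t:main}(b) holds. Suppose that $\rho\in C^\infty(I)$ is real and
that
\begin{equation}
\int|g|^2\rho\,d\tau\ge-\tfrac12c_N[g]^2+C\|g\|_0^2
\label{eq:hyp}
\end{equation}
for all complex smooth $g$ supported in the interior of $I$. Then there is a
quasifree Hadamard state $\omega$ with $\rho_\omega=\rho$ on $I$.
\end{Thm}

For comparison, Theorem~\ref{t:main}(a) shows that every Hadamard energy
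density satisfies~\eqref{eq:hyp} with the right-hand side replaced by
$-2k_N[g]^2-C\|g\|_0^2$. The necessary and the sufficient condition differ only
in their constants.

\begin{proof}
Let $\mathcal K$ be the set of real continuous functions on $I$ which are
everywhere strictly greater than some $\rho_\omega$. It is nonempty, open and
convex. Suppose that $\rho\notin\mathcal K$. By the Hahn--Banach theorem there
is a nonzero signed measure $f$ on $I$ with $\int\rho\,df\le\int h\,df$ for all
$h\in\mathcal K$. Since $\mathcal K$ is stable under adding nonnegative
functions, $f$ is a weight. Taking the infimum over $h$, we find
\[
\int\rho\,df\le-\cQ(f)\le-c_N\cS(f)+C\|f\| .
\]
In particular $\cS(f)$ is finite.

By dilation and mollification, \eqref{eq:hyp} extends to all $g\in H^{N/2}$
supported in $I$. It therefore gives
$\int\rho\,df\ge-\frac12c_N\cS(f)+C\|f\|$, and so $\cS(f)=0$. This is
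impossible, because Poincar\'e's inequality on $I$ bounds $\cS(f)$ below by a
positive multiple of $\|f\|$.

Hence $\rho>\rho_{\omega'}$ on $I$ for some Hadamard state $\omega'$. Apply
Lemma~\ref{l:fill} with $h=\rho-\rho_{\omega'}$.
\end{proof}

Some hypothesis on returning light rays is needed in these results. Consider
the massless field on the flat two-dimensional cylinder of circumference $L$,
with a static observer. Hadamard states exist: take the vacuum for the nonzero
modes and a Gaussian state for the zero mode. First derivatives of smooth
solutions are $L$-periodic in time, so every $\rho_\omega$ is $L$-periodic, and
Theorem~\ref{t:conv} fails on long intervals. Moreover, if
$g\in C_0^\infty(\RR)$ is real and $\sum_ng(\tau+nL)^2=1$, then
$\int_0^L\rho_\omega\,d\tau=\int g^2\rho_\omega\,d\tau$. The indicator function
of $[0,L]$ therefore obeys a quantum inequality, although it has no square root
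in $H^1$.

\section{Example: Minkowski space}\label{s:mink}

Let $m=0$ and $N\ge3$, let $\gamma$ be an inertial line in Minkowski space, and
let $\omega_0$ be the vacuum. Scale invariance then removes the additive
constant.

\begin{Cor}\label{c:mink}
In this setting every weight satisfies
\begin{equation}
c_N\,\cS(f)\le\cQ(f)\le k_N\,\cS(f).
\label{eq:mink}
\end{equation}
Put $\kappa_N=c_N/(2k_N)$. Suppose that a real $\rho\in C^\infty(I)$ satisfies
\begin{equation}
k_N[g]^2+\int|g|^2\rho\,d\tau\ge0
\label{eq:test}
\end{equation}
for all smooth $g$ supported in the interior of $I$. Then $\kappa_N\rho$ is the
energy density on $I$ of a quasifree Hadamard state.
\end{Cor}

\begin{proof}
Here $\sT$ is exactly the multiplier $\sigma_N\xi_+^{N-1}$,
and~\eqref{eq:Few} gives the upper bound, which is that of~\cite{FE}. If $R$ is
admissible, so is $s^{2-N}R(x/s,x'/s)$, and its energy density is
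$s^{-N}\rho_\omega(\tau/s)$. Thus $\cQ$ scales like $\cS$. The rescaling used
for Theorem~\ref{t:main}(c) now shows that part (b) holds with $C=0$. Finally,
$\kappa_N\rho$ satisfies~\eqref{eq:hyp} with $C=0$, so Theorem~\ref{t:conv}
applies.
\end{proof}

For $N=4$, condition~\eqref{eq:test} says that $d^4/d\tau^4+16\pi^2\rho$, with
Dirichlet boundary conditions on $I$, has no negative eigenvalue. This is the
test of~\cite{FT}. A smooth profile which fails it belongs to no Hadamard
state. A smooth profile which passes it belongs to one after multiplication by
the fixed number $\kappa_4$.

We give two illustrations in four dimensions. Let $\chi\in C_0^\infty(\RR)$ be
real and equal to $1$ on $[-1,1]$.

First take $f_\delta=(\tau^2+\delta^2)\chi^2$ with $\delta>0$. Any smooth real
root equals $\pm\sqrt{\tau^2+\delta^2}$ on $[-1,1]$. The bound~\eqref{eq:Few}
is then $k_4\int(g'')^2d\tau$, which diverges like $3\pi k_4/(8\delta)$ as
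$\delta\to0$. But the complex root $(\tau+i\delta)\chi$ shows that
$\cS(f_\delta)$ remains bounded, and with it $\cB(f_\delta)$ and
$\cQ(f_\delta)$. So the bound with real $g$ can exceed the optimal one by an
arbitrarily large factor. Corollary~\ref{c:mink} shows that a choice of phase
repairs every failure of this kind.

Second, take $f=|\tau|^q\chi^2$ with $q>0$. A quantum inequality holds exactly
when $q=2$ or $q>3$. In those cases $\tau\chi$ or $|\tau|^{q/2}\chi$ is a root
in $H^2$. Conversely, a root $g\in H^2$ is $C^1$ and vanishes at $0$, so
$q\ge2$. If $q>2$ then also $g'(0)=0$, and Hardy's inequality gives
$\int|g|^2\tau^{-4}d\tau<\infty$, which forces $q>3$. In particular the $C^2$
weight $|\tau|^3\chi^2$ obeys no quantum inequality. By Corollary~\ref{c:iff},
the same classification holds for any mass, on any non-focusing worldline in a
four-dimensional globally hyperbolic spacetime.

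\section{Conclusion}

On non-focusing worldlines, we have determined the optimal quantum inequality
up to constants for every compactly supported weight, and identified exactly
the weights for which one exists. We have also characterised, up to constants,
the energy densities which Hadamard states produce on a compact segment. These
results limit what further refinements can achieve. Rotating the frame,
splitting the weight into many squares, or any other device can improve the
bound of Theorem~\ref{t:main}(a) by at most a factor depending on the
dimension, apart from the term $C\|f\|$.

Several questions remain. Our constants $c_N$ and $\kappa_N$ come partly from a
compactness argument; we have not computed them and do not claim that they are
optimal. The constant $C$ is not uniform in $I$, so in curved spacetime the
theorem does not control very long averages. It would also be of interest to
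find the correct replacement for $\cB$ on focusing worldlines, and to treat the
Maxwell and Dirac fields.

\appendix
\section{Proof of Lemma~\ref{l:signs}}

Write $p_i=x_i+iy_i$, and divide the points into layers $2^k\le y_i<2^{k+1}$,
$k\in\mathbb Z$. In layer $k$, any interval of length $2^k$ contains a bounded
number of the $x_i$. Here and below, constants depend only on $n_1$ and $r_0$.
Order each layer by increasing $x_i$, and choose each sign $s_i$ opposite to
that of the preceding partial sum of $\sum s_iy_i$ in that layer. All partial
sums in layer $k$ then have modulus at most $2^{k+1}$.

Fix $z$ with $d(z,p_i)\ge r_0$ for all $i$, and put
\[
q_i=1-|\beta_{p_i}(z)|^2=\frac{4yy_i}{(x-x_i)^2+(y+y_i)^2}
=\frac1{\cosh^2\frac12d(z,p_i)} .
\]
The $q_i$ are bounded away from $1$, so
$-2\log|\beta_{p_i}(z)|=q_i+O(q_i^2)$. There are $O(e^r)$ points within
distance $r$ of $z$, and $q_i^2\le16e^{-2d(z,p_i)}$, so $\sum q_i^2$ is
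bounded. It remains to bound $\sum s_iq_i$.

A layer with $2^k\ge y$ contributes at most
\[
\sum_i\frac{8y\,2^k}{(x-x_i)^2+4^k}=O(y\,2^{-k}).
\]
In a layer with $2^k<y$, put $P(t)=y/((x-t)^2+y^2)$. Then
\[
|q_i-4y_iP(x_i)|\le\frac{16\,y^2y_i^2}{((x-x_i)^2+y^2)^2},
\]
and these errors sum to $O(2^k/y)$ over the layer. The function $P$ vanishes at
infinity and has total variation $2/y$. Summation by parts therefore gives
$|\sum_is_iy_iP(x_i)|\le2^{k+2}/y$.

Thus layer $k$ contributes $O(\min(y2^{-k},2^k/y))$. The sum of these terms
over $k$ is bounded independently of $z$. \qed

\end{document}
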